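\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Whose Bias, and When?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Law enforcement buys evidence to persuade a decision-maker to convict, and one of the two overestimates the probability of guilt. Jain and Whitmeyer (2021) showed that an innocent defendant can prefer that the biased party be the decision-maker. We determine when. For every uniformly posterior separable cost, this preference requires that an unbiased investigation convict the guilty with probability below one half, and we find the sharp bound on the bias. For a class that contains the log-likelihood, entropy and variance costs and every Tsallis cost with parameter $q\le 5$, we classify all conviction thresholds, all rewards that induce investigation, and all levels of bias. The classification fails for every Tsallis cost with $q\ge 8$.
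\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} D82, D83, K42

\newpage

\section{Introduction}

Should an innocent defendant be more afraid of a prejudiced investigator or of a prejudiced judge? \cite{jw}, henceforth JW, pose this question in a model of costly persuasion. Law enforcement gathers public evidence to obtain a conviction, a decision-maker convicts once his belief reaches a threshold, and one of them starts from too high a prior. The decision-maker's bias always hurts the defendant, while law enforcement's bias sometimes helps him. Even so, law enforcement's bias can be the worse of the two.

JW establish this in two forms. For the variance cost, their Proposition 3.7 is a classification: the defendant prefers the decision-maker's bias exactly when the threshold is high, the reward for a conviction is low and the bias is small. They ask whether this generalizes, and their Theorem 3.8 gives a local answer. It covers the log-likelihood cost with a prior below $1/2$, the Tsallis costs, and costs with bounded slope. It finds the same preference when the threshold is near one, the reward is near the least that induces investigation, and the bias is near zero. It is silent elsewhere.

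We remove these three restrictions. Our first theorem holds for every cost in the model. Let $\gamma$ be the probability that an unbiased investigation convicts a guilty defendant, and suppose it is positive. If $\gamma\ge 1/2$, the decision-maker's bias is the worse one at every level of bias. If $\gamma<1/2$, it is the worse one outside an explicit range of biases, and that range cannot be reduced. A small bias is ranked by comparing $(1-s)(1-\gamma)$ with $1/2$, where $s$ is an explicit elasticity of law enforcement's stopping rule.

With an arbitrary cost, the ranking can switch infinitely often as the bias grows. Our second and main theorem identifies a class of \emph{regular} costs for which it switches at most once. For these costs the whole of JW's classification holds, and we give equations for the critical threshold and the critical reward. The log-likelihood cost is regular, and so is every Tsallis cost with $0<q\le5$, which includes the entropy and variance costs. The classification is false for every Tsallis cost with $q\ge 8$.

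\subsection{Related Work}

The model, the question and the first-order condition for the stopping rule are due to JW. Our elasticity also appears, unnamed, in the proof of their Theorem 3.8, where it is evaluated at the smallest reward. We know of no later work that strengthens their comparison.

The static problem is one of costly persuasion \citep{kg,gk}. \cite{ms} derive it from the sampling problem of \cite{wald}, and \cite{cdl} study the class of costs. The translation of posteriors between agents with different priors follows \cite{ac}, and \cite{ck} show how differing priors motivate information acquisition.

\cite{ho} study how an informer's abandonment threshold responds to an approval standard, in log-odds coordinates and with a constant flow cost. We use the same coordinates, and claim no novelty for the monotonicity of the stopping rule in that case (Proposition \ref{prop:L}(ii)). \cite{mcclellan} designs the approval rule itself. \cite{jiang} considers a privately informed sender who pays the log-likelihood ratio cost of \cite{pst}.

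\section{The Model}

We use the model of JW. A defendant ($D$) is guilty with probability $\mu\in(0,1)$. The decision-maker ($DM$) convicts if and only if his posterior is at least $a\in(\mu,1)$. Law enforcement ($L$) receives $v>0$ from a conviction. She chooses a public experiment, that is, a distribution $F$ of her own posterior whose mean is her prior. She pays $\int\phi\,dF$ less the value of $\phi$ at her prior.

A \emph{cost} is a function $\phi$ that is twice continuously differentiable on $(0,1)$, has $\phi''>0$, and does not depend on the prior. We extend it to the endpoints by limits. Up to a constant factor, the flow cost in the underlying sampling problem is
\[c(x)\coloneqq x^2(1-x)^2\phi''(x).\]
The log-likelihood cost has constant $c$. The Tsallis cost with parameter $q>0$ has $\phi''$ proportional to $x^{q-2}+(1-x)^{q-2}$. It is the entropy cost when $q=1$ and the variance cost when $q=2$.

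One of $L$ and the $DM$ holds the prior $\mu_B\in(\mu,1)$, and the other holds $\mu$. The priors are common knowledge. Let $\lambda_L$ and $\lambda_{DM}$ be the probabilities that an innocent $D$ is convicted when the biased party is $L$ and the $DM$, respectively. Thus $D$ \emph{prefers the $DM$'s bias} if $\lambda_L>\lambda_{DM}$, and \emph{prefers $L$'s bias} if $\lambda_L<\lambda_{DM}$. When nobody is biased, an innocent $D$ is convicted with probability $\lambda$ and a guilty $D$ with probability $\gamma$.

\section{The Effects of Bias}

\subsection{Conviction Probabilities}

Write $\ell(x)=\log\frac{x}{1-x}$, and set
\[y_0\coloneqq\ell(a),\qquad r\coloneqq e^{\ell(\mu)-\ell(a)}<1,\qquad \beta\coloneqq\ell(\mu_B)-\ell(\mu),\qquad t\coloneqq e^\beta.\]
Call the least posterior of $L$ at which the $DM$ convicts her \emph{target}. The two parties' log-odds differ by a constant. Hence the target has log-odds $y_0+\beta$ when $L$ is biased, and $y_0-\beta$ when the $DM$ is biased.

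For $0<b<A<1$, define
\begin{equation}\label{eq:s}
G(A,b)\coloneqq\int_b^A(A-x)\phi''(x)\,dx,\qquad
s(A,b)\coloneqq\frac{A(1-A)}{b(1-b)}\cdot\frac{\phi'(A)-\phi'(b)}{(A-b)\,\phi''(b)}.
\end{equation}
Let $B(A)$ be the solution $b\in(0,A)$ of $G(A,b)=v$, or $0$ if there is none. This is the belief at which $L$ abandons the case when her target is $A$. For $y=\ell(A)$, let $z(y)\in[0,1)$ be the odds of $B(A)$ divided by the odds of $A$. Put $z_\pm\coloneqq z(y_0\pm\beta)$.

\begin{lemma}\label{lem:basic}
The conviction probabilities are
\[\lambda_L=\max\left\{0,\frac{r-z_+}{1-z_+}\right\},\qquad
\lambda_{DM}=\begin{cases}\max\left\{0,\dfrac{rt-z_-}{1-z_-}\right\},& rt<1,\\[2mm] 1,& rt\ge1.\end{cases}\]
The function $B$ is continuous and nondecreasing. Wherever $B>0$, it is continuously differentiable and $d\ell(B(A))/d\ell(A)=s(A,B(A))>0$.
\end{lemma}

So $s$ is the elasticity of the odds at which $L$ gives up with respect to the odds she needs. Write $b_0\coloneqq B(a)$ and, if $b_0>0$, $s_0\coloneqq s(a,b_0)$. An unbiased $L$ investigates if and only if $b_0<\mu$, that is,
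\[v>\underline v\coloneqq G(a,\mu).\]
Both of JW's comparisons assume this, and so do we until Proposition \ref{prop:low}. We allow the corner solution $B=0$, which they exclude. Bayes' rule gives
\begin{equation}\label{eq:gamma}
\lambda=r\gamma,\qquad 1-\gamma=\frac{b_0(a-\mu)}{\mu(a-b_0)}.
\end{equation}

\subsection{Can Law Enforcement's Bias Help?}

A biased $L$ needs the same incriminating evidence as an unbiased one. Her bias changes only the amount of exculpatory evidence that she will tolerate, which grows when $s<1$ and shrinks when $s>1$.

\begin{proposition}\label{prop:L}
Suppose $0<b_0<\mu$.
\begin{enumerate}[label=(\roman*)]
\item For any cost, the derivative of $\lambda_L$ at zero bias has the sign of $1-s_0$.
\item For the log-likelihood cost, $\lambda_L$ is strictly increasing in $\mu_B$.
\item Take a Tsallis cost with $1\le q\le3$. If $s_0\le1$, then $\lambda_L$ is strictly increasing in $\mu_B$. If $s_0>1$, there is $\mu^\dagger\in(\mu,1)$ such that $\lambda_L<\lambda$ for $\mu_B<\mu^\dagger$ and $\lambda_L>\lambda$ for $\mu_B>\mu^\dagger$.
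\end{enumerate}
\end{proposition}

For the variance cost, $s_0>1$ means $a+b_0<1$, which is the condition in JW's Theorem 3.4. Part (iii) extends that theorem to the entropy cost, among others.

\subsection{Whose Bias? Arbitrary Costs}

\begin{theorem}\label{thm:any}
Let $\phi$ be any cost, and let $v>\underline v$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda_L\ge\lambda_{DM}$ at some $\mu_B>\mu$, then $\gamma<1/2$ and
\begin{equation}\label{eq:bound}
\frac{\mu_B-\mu}{\mu_B(1-\mu)}<\frac{(\gamma-\lambda)(1-2\gamma)}{\gamma(1-\gamma)}.
\end{equation}
\item This bound is sharp. Given any $\mu<\mu_B$ and $0<\lambda<\gamma<1$ that satisfy \eqref{eq:bound}, there are $a$, $v$ and a cost with bounded slope for which the unbiased conviction probabilities are $\lambda$ and $\gamma$, and $D$ prefers the $DM$'s bias.
\item Let $b_0>0$. For all $\mu_B$ close enough to $\mu$, $D$ prefers the $DM$'s bias if
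\begin{equation}\label{eq:local}
(1-s_0)(1-\gamma)>\tfrac12,
\end{equation}
and prefers $L$'s bias if the opposite strict inequality holds.
\end{enumerate}
\end{theorem}

The bound comes from the monotonicity of $B$. The two biases move the target in opposite directions. An abandonment belief that does not move at all makes $L$'s bias as harmful, and the $DM$'s bias as harmless, as possible.

Part (iii) contains JW's Theorem 3.8. As $v\downarrow\underline v$, we have $\gamma\to0$ and $s_0\to s(a,\mu)$. As $a\to1$, $s(a,\mu)\to0$ if $\phi'$ is bounded. If $c$ has a limit $c(1)$ at one, l'H\^opital's rule gives $(1-a)\phi'(a)\to c(1)$, and therefore
\begin{equation}\label{eq:limit}
\lim_{a\to1}s(a,\mu)=\frac{\mu\,c(1)}{c(\mu)}.
\end{equation}
This limit is $\mu$ for the log-likelihood cost and $0$ for the Tsallis costs. The constant $1/2$ in part (i) is thus already sharp for the entropy cost: fix $b_0$ just above $\mu/2$ and let $a\to1$.

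For an arbitrary cost, the ranking at a small bias need not determine the ranking at a larger one.

\begin{proposition}\label{prop:wild}
Fix $\mu<a$ and $\gamma\in(0,1/2)$. There is $\eta>0$ with the following property. For every continuously differentiable $\xi\colon[0,\eta]\to\mathbb R$ with $\xi(0)=0$, there are a reward and a cost with bounded slope that yield this $\gamma$, and for which $\lambda_L-\lambda_{DM}$ has the sign of $\xi(\beta)$ at every $\beta\in[0,\eta]$.
\end{proposition}

With $\xi(\beta)=\beta^3\sin(1/\beta)$, the defendant's preference switches infinitely often.

\subsection{Whose Bias? Regular Costs}

\begin{definition}\label{def:reg}
A cost is \textbf{regular} if it is three times continuously differentiable on $(0,1)$ and satisfies one of the following conditions:
\begin{enumerate}[label=(R\arabic*)]
\item the derivative of $\Phi(x)\coloneqq x(1-x)\phi'(x)$ is concave;
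\item $\phi''$ is concave and symmetric about $1/2$.
\end{enumerate}
\end{definition}

The function $\Phi$ is the derivative of the cost with respect to log-odds. Condition (R1) requires no symmetry, and it is preserved when costs are added.

\begin{lemma}\label{lem:examples}
A cost satisfies (R1) if $\sqrt c$ is concave and twice continuously differentiable. A Tsallis cost satisfies (R1) if $q\in(0,2]\cup[3,5]$, and (R2) if $q\in[2,3]$.
\end{lemma}

The first statement covers every smooth concave flow cost. This includes the log-likelihood cost and its weighted versions, for which $c$ is affine. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\phi$ be regular and fix $\mu$. There is $\bar a\in(\mu,1]$, and for each $a\in(\bar a,1)$ there is $\bar v\in(\underline v,\infty)$, such that the following holds for all $a\in(\mu,1)$ and $v>\underline v$.
\begin{enumerate}[label=(\roman*)]
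\item If $a>\bar a$ and $v<\bar v$, there is $\mu^\diamond\in(\mu,a)$ such that $D$ prefers the $DM$'s bias for $\mu_B\in(\mu,\mu^\diamond)$ and prefers $L$'s bias for $\mu_B\in(\mu^\diamond,1)$.
\item Otherwise, $D$ prefers $L$'s bias for every $\mu_B\in(\mu,1)$.
\end{enumerate}
The limit $c(1)$ exists, and $\bar a<1$ if and only if $c(\mu)>2\mu c(1)$. In that case $\bar a$ is the unique solution in $(\mu,1)$ of $s(a,\mu)=1/2$. Moreover, $\bar v=G(a,\bar b)$, where $\bar b$ is the unique solution in $(0,\mu)$ of
\begin{equation}\label{eq:bbar}
\bigl(1-s(a,b)\bigr)\,\frac{b(a-\mu)}{\mu(a-b)}=\frac12.
\end{equation}
\end{theorem}

For a regular cost, then, the local condition \eqref{eq:local} is necessary and sufficient for $D$ to prefer the $DM$'s bias at \emph{some} level of bias. Here is what the theorem says for the three standard costs.
\begin{itemize}
\item For the log-likelihood cost, $\bar a<1$ if and only if $\mu<1/2$. JW's restriction on the prior is therefore necessary. If $\mu\ge1/2$, then $D$ prefers $L$'s bias for every $a$, every $v>\underline v$ and every $\mu_B$.
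\item For the entropy cost, $\bar a$ solves $2a(1-a)\left[\ell(a)-\ell(\mu)\right]=a-\mu$. At $\mu=1/2$, it is about $0.90$.
\item For the variance cost, $s(A,b)=A(1-A)/[b(1-b)]$. We recover the thresholds in JW's proof of their Proposition 3.7, including $\bar a=\bigl(1+\sqrt{1-2\mu+2\mu^2}\bigr)/2$.
\end{itemize}

The difficult step is to show that the ranking switches only once as the bias grows. Regularity limits the speed at which $s$ can change with the target. Suppose that, at some level of bias, $L$'s bias is at least as harmful as the $DM$'s and is not losing ground. Then $s$ must be small at both targets, and the speed limits control it at every target in between. This lets us trace the comparison back to zero bias.

\section{How Far Does the Classification Extend?}

JW's local theorem holds for every Tsallis cost. The classification does not.

\begin{proposition}\label{prop:q8}
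Take a Tsallis cost with $q\ge8$, and let $\mu=0.3$. Then $s(0.65,\mu)<1/2<s(0.85,\mu)$. Hence, for $v$ slightly above $\underline v$ and small bias, $D$ prefers the $DM$'s bias when $a=0.65$ and prefers $L$'s bias when $a=0.85$. No threshold $\bar a$ as in Theorem \ref{thm:main} exists.
\end{proposition}

Finally, suppose the reward is so low that an unbiased $L$ does not investigate. Either bias may then start an investigation, so the comparison can be a tie at first.

\begin{proposition}\label{prop:low}
Take the log-likelihood cost or a Tsallis cost with $1\le q\le 3$. For every $v>0$, the set of $\mu_B$ at which $D$ prefers the $DM$'s bias is an interval, possibly empty.
\end{proposition}

\section{Discussion}

Theorem \ref{thm:any} gives a test that needs no knowledge of the cost of evidence. Where unbiased investigations convict at least half of the guilty, a prejudiced decision-maker does more harm to the innocent than an equally prejudiced investigator. The opposite ranking can arise only where investigations usually fail even against the guilty. For regular costs, it arises exactly when the standard of proof is high, the reward is low and the prejudice is mild.

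Two questions remain open. Regularity is only a sufficient condition, and we have not found the point in the range $5<q<8$ at which the classification first fails for Tsallis costs. Also, Proposition \ref{prop:q8} concerns the threshold in $a$. We do not know whether a Tsallis cost with $q>5$ can make the ranking switch more than once as the bias grows.

\begin{thebibliography}{12}

\bibitem[Alonso and C\^amara(2016)]{ac}
Ricardo Alonso and Odilon C\^amara.
\newblock Bayesian persuasion with heterogeneous priors.
\newblock \emph{Journal of Economic Theory}, 165:672--706, 2016.

\bibitem[Caplin et~al.(2022)]{cdl}
Andrew Caplin, Mark Dean, and John Leahy.
\newblock Rationally inattentive behavior: Characterizing and generalizing Shannon entropy.
\newblock \emph{Journal of Political Economy}, 130(6):1676--1715, 2022.

\bibitem[Che and Kartik(2009)]{ck}
Yeon-Koo Che and Navin Kartik.
\newblock Opinions as incentives.
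\newblock \emph{Journal of Political Economy}, 117(5):815--860, 2009.

\bibitem[Gentzkow and Kamenica(2014)]{gk}
Matthew Gentzkow and Emir Kamenica.
\newblock Costly persuasion.
\newblock \emph{American Economic Review}, 104(5):457--462, 2014.

\bibitem[Henry and Ottaviani(2019)]{ho}
Emeric Henry and Marco Ottaviani.
\newblock Research and the approval process: The organization of persuasion.
\newblock \emph{American Economic Review}, 109(3):911--955, 2019.

\bibitem[Jain and Whitmeyer(2021)]{jw}
Vasudha Jain and Mark Whitmeyer.
\newblock Whose bias?
\newblock arXiv:2111.10335, 2021.

\bibitem[Jiang(2024)]{jiang}
Shaofei Jiang.
\newblock Costly persuasion by a partially informed sender.
\newblock arXiv:2401.14087, 2024.

\bibitem[Kamenica and Gentzkow(2011)]{kg}
Emir Kamenica and Matthew Gentzkow.
\newblock Bayesian persuasion.
\newblock \emph{American Economic Review}, 101(6):2590--2615, 2011.

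\bibitem[McClellan(2022)]{mcclellan}
Andrew McClellan.
\newblock Experimentation and approval mechanisms.
\newblock \emph{Econometrica}, 90(5):2215--2247, 2022.

\bibitem[Morris and Strack(2017)]{ms}
Stephen Morris and Philipp Strack.
\newblock The Wald problem and the equivalence of sequential sampling and static information costs.
\newblock Mimeo, 2017.

\bibitem[Pomatto et~al.(2023)]{pst}
Luciano Pomatto, Philipp Strack, and Omer Tamuz.
\newblock The cost of information: The case of constant marginal costs.
\newblock \emph{American Economic Review}, 113(5):1360--1393, 2023.

\bibitem[Wald(1945)]{wald}
Abraham Wald.
\newblock Sequential tests of statistical hypotheses.
\newblock \emph{Annals of Mathematical Statistics}, 16(2):117--186, 1945.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\subsection{Lemma \ref{lem:basic} Proof}

\begin{proof}
With target $A$, $L$ maximizes the expectation of $V(x)=v\mathbf 1_{x\ge A}-\phi(x)$. Let $b=B(A)$. The chord of $V$ from $b$ to $A$ has slope $-\phi'(b)+[v-G(A,b)]/(A-b)$. This equals $-\phi'(b)$ if $b>0$. If $b=0$, then $G(A,0)\le v$, so $\phi(0)$ and $\phi'(0)$ are finite and the slope is at least $-\phi'(0)$. In both cases the chord lies strictly above $V$ on $(b,A)$, and replacing $V$ by the chord there gives a concave function. Therefore $L$ splits a prior in $(b,A)$ into the posteriors $b$ and $A$, and otherwise learns nothing.

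Suppose $L$ splits her prior, and let $R$ be her prior odds divided by the odds of $A$. Let $\lambda'$ and $\gamma'$ be the conviction probabilities of the innocent and the guilty. Bayes' rule gives $\gamma'/\lambda'=1/R$ and $(1-\gamma')/(1-\lambda')=z/R$. Hence $\lambda'=(R-z)/(1-z)$. We have $R=r$ when $L$ is biased and $R=rt$ when the $DM$ is biased. There is no conviction if $R\le z$, and certain conviction if $R\ge1$.

Finally, $G_A=\phi'(A)-\phi'(b)>0$ and $G_b=-(A-b)\phi''(b)<0$. These inequalities and the implicit function theorem give the claims about $B$.
\end{proof}

The remaining proofs use the following notation. Along the stopping rule, we regard $s=s(A,B(A))$ and $z$ as functions of $y=\ell(A)$. A dot denotes $d/dy$, and subscripts $\pm$ denote values at $y_0\pm\beta$. Put $z_0\coloneqq z(y_0)$ and
\[h\coloneqq\frac z{1-z},\qquad p\coloneqq(1-s)h,\qquad \rho\coloneqq\frac{rt}{1-rt}.\]
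By Lemma \ref{lem:basic}, wherever $B>0$,
\begin{equation}\label{eq:zdot}
\dot z=-(1-s)z,\qquad \dot h=-p(1+h),\qquad \frac{d}{dy}\log(1-z)=p.
\end{equation}
The set $\mathcal B\coloneqq\{\beta\ge0: rt<1,\ z_->0\}$ is empty or of the form $[0,\bar\beta)$. For $\beta>0$ outside $\mathcal B$, we have $\lambda_{DM}=\min\{1,rt\}>r\ge\lambda_L$. On $\mathcal B$, define
\begin{equation}\label{eq:Delta}
\Delta(\beta)\coloneqq\log\frac{(1-rt)(1-z_+)}{(1-r)(1-z_-)},\qquad\text{so that}\qquad\Delta'=p_++p_--\rho.
\end{equation}
Whenever $\lambda_{DM}>0$, the difference $\lambda_L-\lambda_{DM}$ has the sign of $\Delta$. If $v>\underline v$, then $\lambda_{DM}>0$ for all $\beta$, because $B$ is nondecreasing. In that case \eqref{eq:gamma} says that $h(y_0)=(1-\gamma)r/(1-r)$, and so
\begin{equation}\label{eq:Delta0}
\Delta(0)=0,\qquad\Delta'(0)=\frac r{1-r}\bigl[2(1-s_0)(1-\gamma)-1\bigr].
\end{equation}

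\subsection{Theorem \ref{thm:any} Proof}

\begin{proof}
Part (iii) follows from \eqref{eq:Delta0}.

For part (i), the hypothesis gives $\beta\in\mathcal B$ and $\Delta(\beta)\ge0$. Since $B$ is strictly increasing where it is positive, $z_+>z_0/t$ and $z_-<z_0t$. Thus
\begin{equation}\label{eq:rigid}
0<(1-rt)(1-z_0/t)-(1-r)(1-z_0t)=(t-1)\bigl[z_0(1+1/t-r)-r\bigr].
\end{equation}
This is equivalent to $1-1/t<2-r-r/z_0$. Substituting $r=\lambda/\gamma$ and $r/z_0=(1-\lambda)/(1-\gamma)$ turns it into \eqref{eq:bound}. The left side of \eqref{eq:bound} is positive, so $\gamma<1/2$.

For part (ii), choose $a$ so that $r=\lambda/\gamma$, and choose $b_0\in(0,\mu)$ to satisfy \eqref{eq:gamma}. Then \eqref{eq:bound} implies \eqref{eq:rigid}. It also implies $1/t>r$, so both targets exceed $\mu$. Let $\phi_n''(x)=e^{-nx}$ and $v_n=G_n(a,b_0)$, so that the unbiased conviction probabilities are $\lambda$ and $\gamma$ for every $n$. For fixed $b<A$, we have $G_n(A,b)\sim(A-b)e^{-nb}/n$ as $n\to\infty$. Hence $G_n(A,b)/v_n$ tends to infinity if $b<b_0$ and to zero if $b>b_0$. It follows that $B_n(A)\to b_0$ for each $A>b_0$, so $z_+\to z_0/t$ and $z_-\to z_0t$. By \eqref{eq:rigid}, $\Delta(\beta)>0$ for large $n$.
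\end{proof}

\subsection{Proposition \ref{prop:wild} Proof}

\begin{proof}
We first choose a stopping rule and then find a cost that induces it. Define $z_0\in(0,r)$ by $z_0/(1-z_0)=(1-\gamma)r/(1-r)$. For $0\le\beta\le\eta$ and $\varepsilon\ge0$, set
\[\log\bigl(1-z(y_0\pm\beta)\bigr)=\log(1-z_0)\pm\frac12\left[\log\frac{1-r}{1-re^\beta}+\varepsilon\xi(\beta)\right].\]
Then $z$ is continuously differentiable and $\Delta=\varepsilon\xi$. When $\varepsilon=0$, the function $y+\log z(y)$ has derivative $1-1/[2(1-\gamma)]>0$ at $y_0$, and its value there is below $\ell(\mu)$. Choose $\eta<y_0-\ell(\mu)$ so small that, with $\varepsilon=0$, this function is defined, is below $\ell(\mu)$, and has a positive derivative throughout $[y_0-\eta,y_0+\eta]$. The same then holds for small $\varepsilon>0$. We obtain an interval of targets $I=[A_1,A_2]\subset(\mu,1)$ and a continuously differentiable rule $\hat B\colon I\to(0,\mu)$ with $\hat B'>0$.

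Let $J$ solve $J'=1-J/(A-\hat B(A))$ on $I$, with $J(A_2)=2$. The integrating factor $E(A)=\exp\int_{A_1}^A(x-\hat B(x))^{-1}dx$ is increasing. Therefore $J(A)E(A)=2E(A_2)-\int_A^{A_2}E>0$. For $A\in I$, define
\[\phi''(A)=1,\qquad \phi''(\hat B(A))=\frac{J(A)}{(A-\hat B(A))\hat B'(A)}.\]
Extend $\phi''$ to a positive continuous function on $[0,1]$ whose integral over the gap $(\hat B(A_2),A_1)$ is $2-(A_2-A_1)$. The function $\phi'(A)-\phi'(\hat B(A))$ has the same derivative as $J$ and the same value at $A_2$, so it equals $J$. Consequently,
\[\frac{d}{dA}G(A,\hat B(A))=J-(A-\hat B)\,\phi''(\hat B)\,\hat B'=0.\]
Taking $v$ to be the constant value of $G(A,\hat B(A))$ makes $B=\hat B$ on $I$.
\end{proof}

\subsection{Lemma \ref{lem:examples} Proof}

\begin{proof}
Write $\bar x=1-x$. Then $\Phi'''=x\bar x\,\phi''''+3(\bar x-x)\phi'''-6\phi''$. Substituting $\phi''=c/(x\bar x)^2$ and $c=g^2$ gives
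\[(x\bar x)^2\,\Phi'''=x\bar x\,c''+(x-\bar x)c'-2c=2x\bar x\,gg''-2(g-xg')(g+\bar xg').\]
The last two factors are the values at $0$ and $1$ of the tangent to $g$ at $x$. They are nonnegative when $g$ is positive and concave, so $\Phi'''\le0$.

For $\phi''=x^{q-2}+\bar x^{q-2}$, we find
\[\Phi'''=q\left[(q-2)\left(x^{q-3}\bar x+x\bar x^{q-3}\right)-3\left(x^{q-2}+\bar x^{q-2}\right)\right].\]
This is negative for $0<q\le2$. For $3\le q\le5$, it is nonpositive because $q-2\le3$ and
\[x^{q-2}+\bar x^{q-2}-x^{q-3}\bar x-x\bar x^{q-3}=(x-\bar x)\left(x^{q-3}-\bar x^{q-3}\right)\ge0.\]
For $2\le q\le3$, $\phi''$ is concave and symmetric.
\end{proof}

\subsection{Theorem \ref{thm:main} Proof}

We bound $\dot s$ first. We then vary the bias, the reward and the threshold, in that order.

For $0<b<A<1$, put
\[h=\frac{b(1-A)}{A-b},\qquad \epsilon\coloneqq\frac{1-A}{1-b},\qquad k\coloneqq-b(1-b)\frac{c'(b)}{c(b)}=4b-2-b(1-b)\frac{\phi'''(b)}{\phi''(b)}.\]
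This $h$ agrees with the earlier one when $b=B(A)$. We use the identities
\[h+b=\frac{b(1-b)}{A-b},\qquad h+1-A=\frac{A(1-A)}{A-b}=\frac{A\epsilon}{1-\epsilon},\qquad h(1-\epsilon)=b\epsilon.\]
Let $s_A$ and $s_b$ be the partial derivatives of $s(A,b)$. Logarithmic differentiation of \eqref{eq:s} gives
\begin{equation}\label{eq:sb}
b(1-b)s_b=s(h+1-b+k)-(h+1-A).
\end{equation}
By Lemma \ref{lem:basic}, it follows that
\begin{equation}\label{eq:sdot}
\dot s=A(1-A)s_A-s(h+1-A)+s^2(h+1-b+k).
\end{equation}

\begin{claim}\label{cl:R1}
Under (R1), $s(\cdot,b)$ is concave, and
\begin{equation}\label{eq:k}
-2(1-b)\le k\le2(h+b)(1-s).
\end{equation}
Moreover, $-s(1+s)\le\dot s\le s\max\{s,1/2\}$.
\end{claim}

\begin{proof}
Let $K(x)=x(1-x)[\phi'(x)-\phi'(b)]$. Its derivative differs from $\Phi'$ by an affine function, so $K'$ is concave. Since $K(b)=0$ and $K'(b)=b(1-b)\phi''(b)$,
\[s(x,b)=\frac{K(x)}{(x-b)K'(b)}=\frac1{K'(b)}\int_0^1K'\bigl(b+\tau(x-b)\bigr)\,d\tau.\]
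This extends $s(\cdot,b)$ to a positive concave function on $(0,1)$. At $b$, it has value $1$ and slope $K''(b)/[2K'(b)]=-k/[2b(1-b)]$.

The tangent at $b$ is nonnegative at $0$ and is at least $s$ at $A$. These two facts are \eqref{eq:k}. The tangent at $A$ is nonnegative at $1$ and is at least $1$ at $b$. Hence
\[-As\le A(1-A)s_A\le-(h+1-A)(1-s).\]
Comparing the outer terms gives $s\ge\epsilon$, and so $h(1-s)\le h(1-\epsilon)=b\epsilon\le bs$.

Inserting the lower bounds on $k$ and $s_A$ into \eqref{eq:sdot} yields
\[\dot s\ge-s-sh(1-s)-s^2(1-b)\ge-s-s^2.\]
Inserting the upper bounds yields
\begin{align*}
\dot s&\le-(h+1-A)+s^2\bigl[h+1-b+2(h+b)(1-s)\bigr]\\
&=s^2\bigl[1+b(1-2s)\bigr]-(1-A)-h(1-s)^2(1+2s).
\end{align*}
This is at most $s^2$ if $s\ge1/2$. It is at most $2s^2(1-s)\le s/2$ if $s\le1/2$.
\end{proof}

\begin{claim}\label{cl:R2}
Under (R2), wherever $s\le1$ we have $s_A<0$ and $-s(1+2s)\le\dot s<0$.
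\end{claim}

\begin{proof}
Write $f=\phi''$, and let
\[m=\frac{\phi'(A)-\phi'(b)}{(A-b)f(b)},\qquad \chi=\frac{f(A)}{f(b)},\qquad j=-(A-b)\frac{f'(b)}{f(b)}.\]
Thus $m$ is the average of $f/f(b)$ on $[b,A]$, and $s=mA(1-A)/[b(1-b)]$. If $A+b<1$, then $m\ge1$ and $A(1-A)>b(1-b)$, so $s>1$. Hence $s\le1$ implies $A+b\ge1$. Then $A>1/2$, and $f\ge f(A)$ on $[b,A]$. For fixed $b$, therefore, $m$ has a nonpositive derivative in $A$, and $A(1-A)$ has a negative one. So $s_A<0$.

Along the stopping rule, $B'(A)=m$. Let $m'$ be the total derivative of $m$ in $A$. Differentiating $m(A-b)f(b)=\phi'(A)-\phi'(b)$ and the formula for $s$ gives
\[(A-b)m'=\chi-2m+m^2(1+j),\qquad \frac{\dot s}s=1-2A-s(1-2b)+A(1-A)\frac{m'}m.\]
A concave $f$ lies between its chord and its tangent at $b$. Hence $(1+\chi)/2\le m\le1-j/2$, and
\[(A-b)m'\le-1+m^2+2m^2(1-m)=-(1-m)^2(1+2m)\le0.\]
Also $1-2A+s(2b-1)<0$, since $A>\max\{b,1/2\}$ and $s\le1$. Thus $\dot s<0$.

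Because $f$ is concave and positive, $bf'(b)\le f(b)$, and $f(A)\ge\epsilon f(x)$ for all $x\in[b,A]$. It follows that $\chi/m\ge\epsilon$ and $m\ge(1+\epsilon)/2$. Therefore $\chi/m-2+m\ge-\frac32(1-\epsilon)\ge-3m(1-\epsilon)$, and
\[A(1-A)\frac{m'}m=\frac{A(1-A)}{A-b}\left(\frac\chi m-2+m\right)-sb(1-b)\frac{f'(b)}{f(b)}\ge-3bs-s(1-b).\]
Substituting this gives $\dot s/s\ge1-2A-2s\ge-1-2s$.
\end{proof}

The next claim is the key step. It does not assume $v>\underline v$.

\begin{claim}\label{cl:key}
Let $\phi$ be regular. Suppose that $\beta\in\mathcal B$, that $\lambda_L$ and $\lambda_{DM}$ are positive at $\beta$, and that $\Delta'(\beta)\ge0$. Then $s<1$ on $[y_0-\beta,y_0+\beta]$. If in addition $\Delta'(\beta)=0$, then $\Delta''(\beta)<0$.
\end{claim}

\begin{proof}
\emph{Step 1: $s$ is small at both ends.} The positivity of $\lambda_{DM}$ means $\rho>h_-$. The positivity of $\lambda_L$ gives $\rho\ge tr/(1-r)>th_+$. In particular, $p_+<\rho$. Since $p_++p_-\ge\rho$, we have $p_->0$, that is, $s_-<1$. Then $\rho\le p_++(1-s_-)h_-<p_++(1-s_-)\rho$, so $s_-\rho<p_+$. Using the two lower bounds on $\rho$ again,
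\begin{equation}\label{eq:ends}
s_-h_-<p_+\qquad\text{and}\qquad ts_-+s_+<1.
\end{equation}

\emph{Step 2: $s_+<1/2$, and $s<1$ on the whole interval.} Under (R2), Claim \ref{cl:R2} and $s_-<1$ show that $s$ decreases on the interval. So $s_+\le s_-$, and \eqref{eq:ends} gives $s_+<1/2$.

Now assume (R1). By Claim \ref{cl:R1}, the slope of $\log s$ is at most $1/2$ where $s\le1/2$, and it lies in $[-2,1]$ where $s\le1$. Suppose $s_+\ge1/2$. Then $s_-<1/2$, and $s$ reaches $1/2$ within a distance $2\beta$. Hence $s_-\ge e^{-\beta}/2$, and $ts_-+s_+\ge1$. This contradicts \eqref{eq:ends}, so $s_+<1/2$.

Suppose next that $s=1$ somewhere on the interval. Let $T_1$ be the distance from the left end to the first such point, and let $T_2$ be the distance from the last such point to the right end. If $s_-\ge1/2$, then $T_1\ge\log(1/s_-)$. If $s_-<1/2$, then $T_1\ge2\log(1/(2s_-))+\log2$. In both cases, $e^{T_1/2}s_-\ge2^{-1/2}$. Also $T_2\ge\frac12\log(1/s_+)$. As $T_1+T_2\le2\beta$,
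\[ts_-\ge2^{-1/2}s_+^{-1/4}.\]
The right side is at least $1$ if $s_+\le1/4$. It exceeds $2^{-1/4}>3/4$ if $1/4<s_+<1/2$. Either way, we contradict \eqref{eq:ends}.

\emph{Step 3: the second derivative.} Put $Q\coloneqq s(1-s)-\dot s$. By \eqref{eq:zdot}, $\dot p=hQ-p-p^2$. Differentiating \eqref{eq:Delta} gives $\Delta''=\dot p_+-\dot p_--\rho(1+\rho)$. If $\Delta'=0$, then $\rho=p_++p_-$, and this simplifies to
\[\Delta''=h_+Q_+-h_-Q_--2p_+(1+\rho).\]
Since $s_+<1/2$, we have $2p_+>h_+$. It therefore suffices to show that $h_+Q_+-h_-Q_-\le h_+$.

Under (R1), Claim \ref{cl:R1} gives $Q_+\le2s_+$. If $s_-\le1/2$, it also gives $Q_-\ge0$, and we are done. If $s_->1/2$, it gives $-Q_-\le s_-(2s_--1)$. By \eqref{eq:ends}, $s_-h_-<h_+$ and $2s_--1<1-2s_+$. So $-h_-Q_-\le h_+(1-2s_+)$, which is enough.

Under (R2), Claim \ref{cl:R2} gives $Q_+\le2s_++s_+^2$ and $Q_-\ge s_-(1-s_-)$. The latter is at least $s_+(1-s_+)$, because $s_+\le s_-<1-s_+$. Step 2 and \eqref{eq:zdot} give $h_-\ge h_+$. Thus $h_+Q_+-h_-Q_-\le h_+(s_++2s_+^2)\le h_+$.
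\end{proof}

\begin{claim}\label{cl:bias}
Let $\phi$ be regular and $v>\underline v$. If $\Delta(\beta_2)\ge0$ for some positive $\beta_2\in\mathcal B$, then $\Delta'(0)>0$ and $\Delta>0$ on $(0,\beta_2)$.
\end{claim}

\begin{proof}
Take any $\beta_0\in[0,\beta_2)$ with $\Delta(\beta_0)\le0$. The point $\beta_0=0$ qualifies. Let $\beta_1$ be the largest maximizer of $\Delta$ on $[\beta_0,\beta_2]$. Then $\beta_1>\beta_0$, $\Delta(\beta_1)\ge0$ and $\Delta'(\beta_1)\ge0$. At $\beta_1$, we have $\lambda_L\ge\lambda_{DM}>0$, so Claim \ref{cl:key} gives $s<1$ on $[y_0,y_0+\beta_1]$. Hence $z$ decreases there, and $\lambda_L\ge\lambda>0$ on all of $[0,\beta_1]$.

By Claim \ref{cl:key} again, $\Delta''<0$ at every zero of $\Delta'$ in $[0,\beta_1]$. In particular, $\Delta'>0$ immediately to the left of $\beta_1$. If $\Delta'$ had a zero in $[0,\beta_1)$, then $\Delta''\ge0$ at the largest one, a contradiction. So $\Delta'>0$ on $[0,\beta_1)$. Since $\Delta(0)=0$, this forces $\beta_0=0$, and both assertions follow.
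\end{proof}

\begin{claim}\label{cl:reward}
Let $\phi$ be regular. For fixed $A$, the function $p=(1-s)h$ has a strictly positive derivative in $b$ wherever $s\le1/2$.
\end{claim}

\begin{proof}
We have $b(1-b)\,\partial h/\partial b=h(1+h)$. By \eqref{eq:sb}, $\partial p/\partial b$ has the sign of
\[X\coloneqq(1-2s)(1+h)+(h+1-A)-s(k-b).\]
Under (R1), \eqref{eq:k} gives $s(k-b)\le2hs(1-s)+sb(1-2s)\le h/2+(1-2s)/2$. So $X>0$.

Under (R2) with $b\le1/2$, we have $k\le0$, so again $X>0$. Let $b>1/2$. Concavity and positivity give $-(1-b)\phi'''(b)\le\phi''(b)$, so $k-b\le4b-2$. Since $\phi''$ is nonincreasing on $[b,A]$, we also have $w\coloneqq bs\le A\epsilon$. As $w<1/2$,
\[h+1-A=\frac{A\epsilon}{1-\epsilon}\ge\frac w{1-w}>4w-1.\]
Thus $X>(1-2s)+(4bs-1)-s(4b-2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The bias.} If $b_0=0$, then $\mathcal B$ is empty, and $D$ prefers $L$'s bias at every level. If $b_0>0$ and $\Delta'(0)\le0$, the same is true by Claim \ref{cl:bias}. Suppose $\Delta'(0)>0$. The set of $\beta\ge0$ with $\lambda_L\ge\lambda_{DM}$ is closed and bounded, and it contains a positive number. Its largest element $\beta^\diamond$ lies in $\mathcal B$, so it corresponds to a prior $\mu^\diamond\in(\mu,a)$. By Claim \ref{cl:bias}, $\lambda_L>\lambda_{DM}$ on $(0,\beta^\diamond)$. By \eqref{eq:Delta0}, it remains to determine when $b_0>0$ and \eqref{eq:local} holds.

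\emph{The reward.} Fix $a$, and let $\Psi(b)$ be the left side of \eqref{eq:bbar} for $b\in(0,\mu]$. By \eqref{eq:gamma}, condition \eqref{eq:local} says that $\Psi(b_0)>1/2$. The function $\Psi$ is a positive constant times $p$. If $\Psi(b)\ge1/2$, then $s(a,b)\le1/2$, so $\Psi'(b)>0$ by Claim \ref{cl:reward}. Once $\Psi$ reaches $1/2$, it therefore stays strictly above $1/2$.

Now $\Psi(\mu)=1-s(a,\mu)$, and $\Psi(b)<b/\mu$ for $b<\mu$. If $s(a,\mu)\ge1/2$, then no $b_0<\mu$ satisfies \eqref{eq:local}. If $s(a,\mu)<1/2$, then \eqref{eq:bbar} has a unique solution $\bar b\in(0,\mu)$, and \eqref{eq:local} holds exactly for $b_0\in(\bar b,\mu)$. This is equivalent to $\underline v<v<G(a,\bar b)$.

\emph{The threshold.} Under (R1), the lower bound in \eqref{eq:k} says that $c(x)/x^2$ is nonincreasing, so $c(1)$ exists. Under (R2), $\phi''$ is bounded, so $c(1)=0$. The function $s(\cdot,\mu)$ tends to $1$ at $\mu$, and to $\mu c(1)/c(\mu)$ at $1$ by \eqref{eq:limit}. Under (R1) it is concave, and under (R2) it is strictly decreasing wherever it is at most $1$. In either case, it stays above $1/2$ if $c(\mu)\le2\mu c(1)$, and we set $\bar a=1$. Otherwise it equals $1/2$ at a unique point $\bar a$, and it is below $1/2$ exactly on $(\bar a,1)$.
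\end{proof}

\subsection{Proposition \ref{prop:L} Proof}

\begin{proof}
Where $\lambda_L$ is positive, it is strictly decreasing in $z_+$. Part (i) thus follows from \eqref{eq:zdot}.

For the log-likelihood cost and the Tsallis costs with $q\le2$, the proof of Lemma \ref{lem:examples} shows that $\Phi'''<0$. So $s(\cdot,b)$ is strictly concave, with value $1$ and slope $-k/[2b(1-b)]$ at $b$. For the log-likelihood cost $k=0$, and hence $s<1$ everywhere. This proves part (ii).

For part (iii), we show that $\dot s<0$ wherever $s=1$. For $2\le q\le3$, this is Claim \ref{cl:R2}. Let $1\le q\le2$, and suppose $s(A,b)=1$. Strict concavity gives $s_A<0$, $k<0$, and $s(\cdot,b)>1$ on $(b,A)$. The function $c(x)/[x(1-x)]$ is proportional to
\[[x(1-x)]^{q-1}\left[x^{2-q}+(1-x)^{2-q}\right],\]
which is symmetric and nondecreasing on $(0,1/2]$. Therefore $k<0$ implies $b<1/2$ and $k\le-(1-2b)$. Since $\phi''\le\phi''(b)$ on $[b,1-b]$, we have $s(1-b,b)\le1$, and so $A\le1-b$. By \eqref{eq:sdot},
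\[\dot s=A(1-A)s_A+A-b+k<0.\]

Thus $s$ crosses $1$ at most once, and from above. On $[y_0,\infty)$, $z$ is strictly decreasing if $s_0\le1$. If $s_0>1$, it first rises and then falls, and it tends to zero. Indeed, $\int_b^1(1-x)\phi''(x)\,dx\to0$ as $b\to1$, so $B$ is bounded away from $1$. Part (iii) follows.
\end{proof}

\subsection{Proposition \ref{prop:q8} Proof}

\begin{proof}
Put $n=q-1\ge7$. By \eqref{eq:s},
\[s(a,0.3)=\frac{a(1-a)}{0.21(a-0.3)}\cdot\frac{a^n-(1-a)^n+0.7^n-0.3^n}{n\left(0.7^{n-1}+0.3^{n-1}\right)}.\]
Since $(13/14)^7<0.6$,
\[s(0.65,0.3)\le\frac{13}6\cdot\frac{1+(13/14)^n}n<\frac{13}6\cdot\frac{1.6}7<\frac12.\]
Next, $(3/14)^n+(3/7)^n<0.01$ and $(3/7)^{n-1}<0.01$. The tangent at $n=7$ to the convex function $(17/14)^n$ gives $(17/14)^n\ge3.89+0.75(n-7)$. Hence
\[s(0.85,0.3)\ge\frac{17}{22}\cdot\frac{(17/14)^n+0.99}{1.01\,n}\ge\frac{17}{22}\cdot\frac{0.69}{1.01}>\frac12.\]
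As $v\downarrow\underline v$, the left side of \eqref{eq:local} tends to $1-s(a,\mu)$. The remaining assertions follow from Theorem \ref{thm:any}(iii).
\end{proof}

\subsection{Proposition \ref{prop:low} Proof}

\begin{proof}
Theorem \ref{thm:main} covers $v>\underline v$, so let $v\le\underline v$. Then $z_0\ge r$. The proof of Proposition \ref{prop:L} shows that, on $[y_0,\infty)$, $z$ either falls or first rises and then falls. So $\lambda_L>0$ exactly for $\beta$ above some $\beta_L$. Since $B$ is monotone, $\lambda_{DM}>0$ exactly for $\beta$ above some $\beta_{DM}$. At $\beta_{DM}$ the abandonment belief is $\mu$, so $\beta_{DM}\in\mathcal B$.

On the part of $\mathcal B$ above $\max\{\beta_L,\beta_{DM}\}$, Claim \ref{cl:key} shows that every critical point of $\Delta$ is a strict local maximum. The set on which $\Delta>0$ there is thus an interval. If $\beta_L\ge\beta_{DM}$, this is the whole set on which $\lambda_L>\lambda_{DM}$. If $\beta_L<\beta_{DM}$, we must add $(\beta_L,\beta_{DM}]$. In that case $\Delta(\beta_{DM})>0$, so the two intervals are adjacent and their union is an interval.
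\end{proof}

\end{document}
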